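# Limit laws for heat conduction in harmonic chains with Lévy-type disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a harmonic chain of $N$ sites between two Langevin baths, with mass defects separated by independent gaps of law $P(s)\propto s^{-1-\alpha}$. For every $\alpha>0$, every mass contrast, and free or fixed ends, we prove that the rescaled thermal conductivity $\kappa$ has an explicit limit in law. For $1<\alpha<2$ the predicted exponents are correct for typical samples, but $\kappa$ is not self-averaging: its limit is a functional of the Poisson process of the longest gaps. For $\alpha<1$ the predicted exponents are incorrect. The true orders are $N^{2(1-\alpha)/(2-\alpha)}$ for free ends and $N^{2(1-2\alpha)/(2-\alpha)}$ for fixed ends, with a power of a stable variable as prefactor. At $\alpha=1$ and $\alpha=2$ we obtain the logarithmic corrections in closed form. With fixed ends, the disorder average has a transition at $\alpha=\sqrt3$, below which rare samples give $\langle\kappa\rangle\sim AN^{1-\alpha}$.

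## I. Introduction

Fourier's law assigns to a material a conductivity that depends neither on the length of the sample nor on which sample is taken. Disordered harmonic chains are among the few models in which both properties can be tested from the microscopic dynamics [1].

With independent random masses, only long waves carry heat. This gives $\kappa\propto N^{1/2}$ for free boundary conditions (BC) and $\kappa\propto N^{-1/2}$ for fixed BC [2]. These orders were proved for the mean current by Verheggen [3], with oscillator baths, and by Ajanki and Huveneers [4], respectively. For correlated masses, the usual estimate keeps the modes whose localization length exceeds $N$ [5].

Zakeri, Lepri and Wiersma [6] introduced a chain with power-law gaps between defects as a model of Lévy glasses. Herrera-González and Méndez-Bermúdez [7] estimated its conductivity by counting modes. They obtained exponents for $1<\alpha<2$ and $\alpha>2$, and an implicit equation for $\alpha=2$. For $\alpha<1$ they proposed $\kappa\propto N^{(1-\alpha)/(2-\alpha)}$ for free BC and $\kappa\propto N^{-(1+\alpha)/(2-\alpha)}$ for fixed BC. That proposal rests on a numerically nonzero Lyapunov exponent, which Sepehrinia [8] has questioned.

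Related studies show why the range $\alpha<1$ needs care. The fluctuating number of scatterers controls the transmission at a fixed frequency [9], and samples with few scatterers can control the moments of an incoherent conductance [10]. The heat current, however, is an integral over frequencies that tend to zero as $N$ grows. Its law depends on the joint behavior of all these frequencies.

In this work we determine that law for all $\alpha>0$ (Theorem 1), together with the disorder average (Theorem 2). To our knowledge, neither a limit law nor a proof of the exponents was available for this model.

Several tools are borrowed. Conical functions were applied to mean transmission in Ref. [11]. Averaged representations of $\mathrm{SL}(2,\mathbb R)$ are standard for random matrix products [12,13]. Rotating frames and analytic limits of transfer matrices appear in Ref. [14], and the exclusion of double resonances by independence comes from localization theory [15].

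## II. Lévy-type disordered lattice: Statistics of the defects

The spring constant, the background mass and $k_B$ equal one. Defects of mass $1+\varepsilon$, with $\varepsilon>-1$ and $\varepsilon\ne0$, occupy the sites $t_n=s_1+\dots+s_n$, $n\geq1$. The gaps are independent, with
$$P(s)=b\,s^{-1-\alpha},\qquad b=1/\zeta(1+\alpha),\qquad s=1,2,\dots \tag{2.1}$$
Their mean and variance, when finite, are $\mu$ and $\sigma^2$. The sample consists of the sites $1,\dots,N$, with masses $m_j$, and contains $n_N$ defects.

We write $\langle\cdot\rangle$ for the disorder average, $\langle\,\cdot\,;\mathcal G\rangle$ for its restriction to an event, and $\Rightarrow$ for convergence in law. The sign $\sim$ means that the ratio tends to one. Positive constants $c,C$ may change from line to line.

Define
$$\bar n=\begin{cases}N/\mu,&\alpha>1,\\ N/(b\ln N),&\alpha=1,\\ N^\alpha/(b|\Gamma(-\alpha)|),&\alpha<1.\end{cases} \tag{2.2}$$
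Then $1-\langle e^{-\theta s/N}\rangle\sim\theta^{\min(\alpha,1)}/\bar n$. It follows [16] that $t_{\lfloor t\bar n\rfloor}/N$ has a positive limit in law for each $t>0$, and that
$$n_N/\bar n\Rightarrow Z. \tag{2.3}$$
Here $Z=1$ for $\alpha\ge1$. For $\alpha<1$, $Z=\mathcal S^{-\alpha}$, where $\langle e^{-\theta\mathcal S}\rangle=e^{-\theta^\alpha}$. Since $\Pr(n_N\ge n)\le e^\theta\langle e^{-\theta s/N}\rangle^n$ for all $\theta>0$, every exponential moment of $n_N/\bar n$ stays bounded.

Two further estimates are needed. Put $\alpha'=\alpha$ if $\alpha<2$, and $\alpha'=7/4$ otherwise. The variable $\min(s,N+1)$ has mean at most $CN/\bar n$ and second moment at most $CN^{2-\alpha'}$. For a small $c_1>0$, Chebyshev's inequality therefore gives
$$\Pr(n_N<2n)\le CnN^{-\alpha'},\qquad 1\le n\le c_1\bar n. \tag{2.4}$$

Next, let $d_j$ be the probability of a defect at $j$, with $d_0=1$ and $d_{-1}=0$. The generating series of $d_j-d_{j-1}$ is the reciprocal of that of the log-convex sequence $\Pr(s>j)$. By Kaluza's theorem [17], the nonconstant coefficients of such a reciprocal are nonpositive, so $d_j$ is nonincreasing. The identity $\sum_{i\le j}\Pr(s>i)d_{j-i}=1$ then implies
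$$d_j\sum_{i=0}^N\Pr(s>i)\le\frac{N+1}{j+1},\qquad 0\le j\le N. \tag{2.5}$$

The mean mass is $\rho=1+\varepsilon/\mu$ for $\alpha>1$, and $\rho=1$ for $\alpha\le1$. Set
$$\vartheta=\frac{(\rho-1)^2}{2\rho},\qquad y(a)=1+\vartheta\sin^2a .$$
The scattering strength per defect at a small wave number $k$ will turn out to be
$$g(k)=\begin{cases}
k^\alpha,&1<\alpha<2,\\[2pt]
\tfrac12\vartheta\sigma^2k^2,&\alpha>2,\\[2pt]
\tfrac12 b\vartheta\,k^2\ln(1/k),&\alpha=2,\\[2pt]
\pi\varepsilon^2k/(8b\ln^2k),&\alpha=1,\\[2pt]
\dfrac{\varepsilon^2\cos(\pi\alpha/2)}{2^{1+\alpha}b|\Gamma(-\alpha)|}\,k^{2-\alpha},&\alpha<1.
\end{cases} \tag{2.6}$$
We use this formula up to a small $\omega_0$ and keep $g$ constant beyond it. The function $g$ is regularly varying, with index $\beta=\min(\alpha,2)$ for $\alpha\ge1$ and $\beta=2-\alpha$ for $\alpha<1$. The relevant wave number $k_N$ is defined by
$$\bar n\,g(k_N)=1. \tag{2.7}$$
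In all cases $g(k)=o(k)$ and $Nk_N\to\infty$.

## III. Localization properties

For a vibration $u_je^{-i\omega t}$, put $p_j=(u_{j+1}-u_j)/\omega$. A spring and a mass $m$ act on $(u,p)$ through
$$S=\begin{pmatrix}1&\omega\\0&1\end{pmatrix},\qquad K_m=\begin{pmatrix}1&0\\-m\omega&1\end{pmatrix}.$$
The transfer matrices are $Y_0=I$ and $Y_j=K_{m_j}S\cdots SK_{m_1}$.

The length and angle of a real vector $v=(u,p)$ are defined by $\rho^{1/4}u-i\rho^{-1/4}p=|v|e^{i\theta}$. Rotations $R(\theta)$ and the Frobenius norm $\|\cdot\|$ refer to this metric. Let
$$E=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad E'=\begin{pmatrix}0&0\\-1&0\end{pmatrix}.$$
Then $\|e^{aE}\|^2/2=y(a)$.

For small $\omega=2\sin(k/2)$ we have $K_1S=Me^{kE}M^{-1}$, where $M=I+O(k)$ is smooth in $k$. A gap followed by a defect is thus conjugate to
$$X(s)=He^{skE},\qquad H=M^{-1}K_\varepsilon M=I+\varepsilon kE'+O(k^2),$$
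and $Y_{t_n}=MX(s_n)\cdots X(s_1)M^{-1}S^{-1}$.

A matrix acts on even functions that are homogeneous of degree $2\lambda$ by $U(X)f(v)=f(Xv)$. Such functions are determined by their values on the circle, where $e_\ell=|v|^{2\lambda}e^{2i\ell\theta}$ is an orthonormal basis. For $\lambda=-\frac12+i\nu$ the action is unitary, by a change of variables. Laplace's integral for the Legendre function reads
$$(e_0|U(X)e_0)=P_\lambda(\|X\|^2/2). \tag{3.1}$$
We abbreviate $\mathcal P_\nu=P_{-1/2+i\nu}$. For $y>1$ one has $|\mathcal P_\nu(y)|\le\mathcal P_0(y)<1$.

To treat $r$ wave numbers $x_1k,\dots,x_rk$ together, we use the tensor product of these actions, with $\lambda\in\mathbb C^r$ and $\ell\in\mathbb Z^r$. At wave number $xk$ we remove the mean rotation by setting
$$W_n=R\big(-xk[\sqrt\rho\,t_n+n\chi]\big)X(s_n)\cdots X(s_1).$$
Here $\chi=0$ for $\alpha>1$, $\chi=\varepsilon/2$ for $\alpha<1$, and $\chi=\varepsilon/2-\varepsilon^2/[8b\ln(1/k)]$ for $\alpha=1$. Independence gives
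$$\langle U(W_n)e_\ell\rangle=Q^ne_\ell,\qquad Q=\big\langle e^{-2ik(\ell\cdot x)(\sqrt\rho\,s+\chi)}U(X(s))\big\rangle .$$

**Lemma 1.** *Suppose that $\ell'\cdot x\ne0$ for all nonzero $\ell'\in\mathbb Z^r$. If $\alpha\le1$, this is required only for $\sum|\ell'_j|\le3$. Then there are a number $\Psi$ and functions $f=e_\ell+o(1)$ such that, in the supremum norm as $k\to0$,*
$$Qf=[1-g(k)\Psi]f+o(g(k)). \tag{3.2}$$
*For $\ell=0$,*
$$\Psi=\begin{cases}b\displaystyle\int_0^\infty\Big[1-\prod_jP_{\lambda_j}(y(x_ja))\Big]\frac{da}{a^{1+\alpha}},&1<\alpha<2,\\[8pt]-\sum_j\lambda_j(\lambda_j+1)x_j^\beta,&\text{otherwise}.\end{cases} \tag{3.3}$$
*For $\alpha\le1$ and every $\ell$, $\Psi$ is the sum of its $r$ single-frequency values.*

*Proof for $\alpha>1$.* Consider the bounded one-parameter group
$$V(a)=e^{-2i\sqrt\rho(\ell\cdot x)a}\,U(e^{x_1aE},\dots,e^{x_raE}),$$
with generator $\mathcal A$. Then $Q=\langle V(ks)\rangle U(H)$. On a smooth function, $V(a)-1-a\mathcal A=O(\min(a,a^2))$. Summing against Eq. (2.1), we obtain, up to $o(g)$,
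$$\langle V(ks)\rangle-1-k\mu\mathcal A=\begin{cases}bk^\alpha\int_0^\infty[V(a)-1-a\mathcal A]a^{-1-\alpha}da,&\alpha<2,\\ \frac12bk^2\ln(1/k)\mathcal A^2,&\alpha=2,\\ \frac12\langle s^2\rangle k^2\mathcal A^2,&\alpha>2.\end{cases}$$
Expanding $U(H)$ as well, we get $Q=1+k\mathcal D+g\mathcal L+o(g)$ on trigonometric polynomials.

The matrix $\mu E+\varepsilon E'$ generates rotations at rate $\mu\sqrt\rho$. Hence
$$\mathcal De_{\ell'}=2i\mu\sqrt\rho\,[(\ell'-\ell)\cdot x]\,e_{\ell'},$$
which vanishes only for $\ell'=\ell$. Put $\Psi=-(e_\ell|\mathcal Le_\ell)$. By Fejér's theorem, $\mathcal Le_\ell+\Psi e_\ell$ lies within $\delta$ of a trigonometric polynomial $f_1$ with no $e_\ell$ component. The function $f=e_\ell-(g/k)\mathcal D^{-1}f_1$ satisfies Eq. (3.2) with an extra error of at most $\delta g$. Letting $\delta\to0$ slowly proves Eq. (3.2).

For $\alpha\le2$, Eq. (3.3) follows from the expansion above, Eq. (3.1), and
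$$P_\lambda(y)=1+\tfrac12\lambda(\lambda+1)(y-1)+O((y-1)^2).$$
For $\alpha>2$, apply Eq. (3.1) directly to $(e_0|Qe_0)$. At fixed $s$,
$$\|X(s)\|^2/2-1=\vartheta x^2k^2(s-\mu)^2+o(k^2).$$
The left side is at most $Ck^2s^2$, so dominated convergence gives Eq. (3.3).

*Proof for $\alpha\le1$.* Now $e^{aE}=R(a)$ and $k^2=o(g)$. Factor $R(\varepsilon xk/2)$ out of $H$ on the right. On trigonometric polynomials this gives
$$Q=e^{-2ik(\ell\cdot x)(\chi-\varepsilon/2)}D(1+k\mathcal B)+O(k^2).$$
The operator $D$ is diagonal:
$$De_{\ell'}=\phi\big(2k(\ell'-\ell)\cdot x\big)e_{\ell'},\qquad\phi(t)=\langle e^{it(s+\varepsilon/2)}\rangle .$$
Also $\mathcal B=\sum_jx_j\mathcal B_j$, where $\mathcal B_j$ differentiates along $\varepsilon(E'-E/2)$ in the $j$th variable. In that variable,
$$\mathcal B_je_l=\tfrac{i\varepsilon}2\big[(\lambda_j+l)e_{l-1}-(\lambda_j-l)e_{l+1}\big].$$
The expansion of the polylogarithm at $t\to0^+$ gives
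$$1-\phi(t)=\begin{cases}b|\Gamma(-\alpha)|e^{-i\pi\alpha/2}t^\alpha+O(t),&\alpha<1,\\-ibt\big[\ln(1/t)+1+\frac{\varepsilon}{2b}+\frac{i\pi}2\big]+O(t^2|\ln t|),&\alpha=1.\end{cases} \tag{3.4}$$

Let $\mathcal R=(1-D)^{-1}$ on the modes with $0<\sum|\ell'_j-\ell_j|\le3$, and let $\mathcal Re_\ell=0$. Then $k\mathcal R=O(\delta_k)$, where $\delta_k=k^{1-\alpha}$ for $\alpha<1$ and $\delta_k=1/\ln(1/k)$ for $\alpha=1$. Define
$$f_0=e_\ell,\qquad f_{i+1}=k\mathcal RD\mathcal Bf_i,\qquad\Delta=k(e_\ell|\mathcal Bf_1),$$
$$f=f_0+f_1+f_2+f_3-\Delta\mathcal Rf_1 .$$
By parity, $\mathcal Bf_0$ and $\mathcal Bf_2$ have no $e_\ell$ component. Substitution yields
$$D(1+k\mathcal B)f=(1+\Delta)f+O(k\delta_k^3),$$
and $k\delta_k^3=o(g)$. With $\Upsilon=\phi/(1-\phi)$, the shift is
$$\Delta=\frac{\varepsilon^2k^2}2\sum_jx_j^2\Big\{[\lambda_j(\lambda_j+1)-\ell_j^2]\operatorname{Re}\Upsilon(2kx_j)-i\ell_j\operatorname{Im}\Upsilon(2kx_j)\Big\}.$$

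By Eq. (3.4), $\frac12\varepsilon^2k^2x^2\operatorname{Re}\Upsilon(2kx)\sim g(k)x^\beta$. For $\alpha<1$, the corresponding imaginary part divided by $g(k)$ also converges. For $\alpha=1$ it converges after subtraction of $\varepsilon^2kx/[4b\ln(1/k)]$, and this term is cancelled by the phase factor in $Q$. ∎

When $\lambda_j=-\frac12+i\nu_j$, the operator $Q$ is a contraction in $L^2$. Iterating Eq. (3.2) then gives
$$\|Q^ne_\ell-e^{-ng\Psi}e_\ell\|_2\to0,\quad\text{uniformly for bounded }ng. \tag{3.5}$$

We also need estimates that are uniform in frequency. Write $\Lambda(\omega,L)=\max_{j\le L}\|Y_j(\omega)\|$.

**Lemma 2.** *(a) Let $\omega_0$ be small and $\omega_1>\omega_0$ be fixed. For real unit vectors $v$,*
$$\langle|Y_{t_n}v|^{-1}\rangle\le Ce^{-cng(\omega)}\quad(\omega\le\omega_0),\qquad\langle\|Y_{t_n}\|^{-1}\rangle\le Ce^{-cn}\quad(\omega_0\le\omega\le2\omega_1).$$
*Both bounds hold uniformly when the value of one gap is prescribed.*

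*(b) For fixed $x_+$ and large $L$, $\langle\Lambda(\omega,L)^{12}\rangle\le C$ whenever $\omega\le x_+k_L$.*

*Proof.* Take $r=x=1$, $\ell=0$ and $\lambda$ real. The real part of $f$ is then close to $1$ on the circle and satisfies Eq. (3.2). For $\lambda=-\frac12$ we have $\Psi>0$, so $Qf\le(1-cg)f$. Iteration gives the first bound. A prescribed gap costs only a constant, since $X(s)^{\pm1}$ is bounded.

For $\lambda=13$, the sequence $(1+Cg)^{-n}f(X(s_n)\cdots X(s_1)v)$ is a positive supermartingale. Its maximal inequality gives
$$\Big\langle\max_{j<t_{n+1}}\|Y_j\|^{24}\Big\rangle\le Ce^{Cng}.$$
Split according to the integer part of $n_L/\bar n(L)$. The Cauchy–Schwarz inequality and the exponential moments of Sec. II prove (b).

For the second bound in (a) we use Furstenberg's argument [12]. Let $Q=\langle U(K_\varepsilon(K_1S)^s)\rangle$ with $\lambda=-\frac12$. We claim that $\|(1+Q)/2\|\le e^{-c}$ on $[\omega_0,2\omega_1]$.

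Otherwise, by the parallelogram law, there are convergent frequencies and unit vectors $f_i$ that are asymptotically invariant under the terms $s=1,2$. A weak limit of the probability measures with densities $|f_i|^2$ is then invariant under $K_\varepsilon$ and $K_1S$. The only invariant probability of $K_\varepsilon$ is concentrated on the direction $(0,1)$. Since $K_1S$ moves this direction, the claim follows.

As $Q$ preserves positivity, $\binom{2n}n4^{-n}\|Q^n\|\le\|(1+Q)/2\|^{2n}$. Thus $\|Q^n\|$ decays exponentially. It remains to note that $\|Y\|^{-1}\le(e_0|U(Y)e_0)$, and that prescribing a gap replaces one factor $Q$ by a unitary operator. ∎

## IV. Thermal conductivity

### A. Limit laws

The masses $1$ and $N$ are now coupled to Langevin baths with friction $\gamma>0$ and temperature difference $\Delta T$. The standard expression for the stationary flux $J$ [1] gives
$$\kappa=\frac{NJ}{\Delta T}=\frac N{2\pi}\int_0^\infty T(\omega)\,d\omega,\qquad T=4\gamma^2\omega^2|G_{1N}(\omega)|^2, \tag{4.1}$$
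where $G$ is the Green function of the damped chain. Put
$$q=1,\ \ z=i/\gamma\quad\text{for free BC},\qquad q=3,\ \ z=\frac{\omega}{1-i\gamma\omega}\quad\text{for fixed BC}.$$
With a unit force at site $N$, the boundary equations are $u_1=zp_0$ and $p_N+u_N/z=1/\omega$. Solving them and using $\operatorname{Im}z=\gamma|z|^2$, we find, with $Y=Y_N$,
$$T=T_z=\frac{4(\operatorname{Im}z)^2}{|Y_{12}+z\operatorname{tr}Y+z^2Y_{21}|^2}. \tag{4.2}$$

The baths will enter through the weights
$$w_1(\nu)=\frac{\nu\tanh\pi\nu}{\cosh\pi\nu}\,\mathcal P_\nu\!\left(\frac{\gamma^2+\rho}{2\gamma\sqrt\rho}\right)^2,\qquad w_3(\nu)=\frac{2\gamma\sqrt\rho}{\pi\cosh\pi\nu}.$$
The disorder will enter through
$$\Phi_\nu(x)=\begin{cases}\prod_i\mathcal P_\nu\big(1+\vartheta\sin^2(xa_i)\big),&1<\alpha<2,\\[2pt] \exp[-Z(\nu^2+\frac14)x^\beta],&\text{otherwise}.\end{cases} \tag{4.3}$$
Here $\{a_i\}$ is a Poisson process on $(0,\infty)$ with intensity $b\,a^{-1-\alpha}da$. It describes the longest gaps in units of $1/k_N$.

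**Theorem 1.** *For every $\alpha>0$ and both boundary conditions,*
$$\frac{\kappa}{Nk_N^{\,q}}\Rightarrow\mathcal K=\int_0^\infty dx\,x^{q-1}\int_0^\infty d\nu\,w_q(\nu)\Phi_\nu(x). \tag{4.4}$$
*The limit is almost surely finite and positive. It is deterministic if and only if $\alpha=1$ or $\alpha\ge2$.*

Outside $1<\alpha<2$, the integral over $x$ gives
$$\mathcal K=\frac{\Gamma(q/\beta)}{\beta}\,Z^{-q/\beta}\int_0^\infty\frac{w_q(\nu)\,d\nu}{(\nu^2+\frac14)^{q/\beta}} . \tag{4.5}$$
For $1<\alpha<2$, the exponential formula for Poisson processes gives $\langle\Phi_\nu(x)\rangle=e^{-x^\alpha\psi(\nu)}$. Therefore
$$\langle\mathcal K\rangle=\frac{\Gamma(q/\alpha)}\alpha\int_0^\infty\frac{w_q(\nu)\,d\nu}{\psi(\nu)^{q/\alpha}},\qquad\psi(\nu)=b\int_0^\infty\frac{1-\mathcal P_\nu(y(a))}{a^{1+\alpha}}\,da. \tag{4.6}$$

Equation (2.7) gives $k_N^2\sim4\mu/(b\vartheta N\ln N)$ at $\alpha=2$, and $k_N\sim8b^2\ln^3N/(\pi\varepsilon^2N)$ at $\alpha=1$. The typical orders of $\kappa$ are as follows.

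| Range | Free BC | Fixed BC | Prefactor |
|---|---|---|---|
| $1<\alpha<2$ | $N^{(\alpha-1)/\alpha}$ | $N^{(\alpha-3)/\alpha}$ | Poisson functional |
| $\alpha>2$ | $N^{1/2}$ | $N^{-1/2}$ | constant |
| $\alpha=2$ | $(N/\ln N)^{1/2}$ | $N^{-1/2}(\ln N)^{-3/2}$ | constant |
| $\alpha=1$ | $\ln^3N$ | $N^{-2}\ln^9N$ | constant |
| $\alpha<1$ | $N^{2(1-\alpha)/(2-\alpha)}$ | $N^{2(1-2\alpha)/(2-\alpha)}$ | multiple of $\mathcal S^{q\alpha/(2-\alpha)}$ |

For the average, keep only the first $n$ defects and let the length of the chain tend to infinity. Denote the resulting limit of $\kappa/N$ for fixed BC by $\mathcal J_n(s_1,\dots,s_n)$.

**Theorem 2.** *The constant $A=(b/\alpha)\sum_{n\ge0}\langle\mathcal J_n\rangle$ is well defined, finite and positive. For fixed BC,*
$$\langle\kappa\rangle\sim\begin{cases}A\,N^{1-\alpha},&0<\alpha<\sqrt3,\\ \big(A+\mu^{\sqrt3}\langle\mathcal K\rangle\big)N^{1-\sqrt3},&\alpha=\sqrt3,\\ \langle\mathcal K\rangle Nk_N^3,&\alpha>\sqrt3.\end{cases} \tag{4.7}$$
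*For free BC and $\alpha\ne1$, $\langle\kappa\rangle\sim\langle\mathcal K\rangle Nk_N$.*

### B. Bounds valid for every sample

For fixed BC the transmission consists of narrow resonances, so we estimate its integrals. Let $v_j=Y_j(z,1)^T$.

**Lemma 3.** *Let $z$ be the fixed-BC function or any constant $i\eta$, $\eta>0$. Then $T\le1$, and there are functions $F_j$, $0\le j\le N$, such that*
$$T\le C\,\frac{\operatorname{Im}z\,\operatorname{Im}F_j}{|v_j|^2},\qquad\int_0^\Omega\operatorname{Im}F_j\,d\omega\le C\Omega\quad(1/N\le\Omega\le2\omega_1). \tag{4.8}$$
*For $2\le L\le N$ and $0\le\omega_*\le1$,*
$$\int_{|\omega-\omega_*|\le1/L}\frac{T}{\operatorname{Im}z}\,d\omega\le\frac{C\Lambda(\omega_*,L)^6}{L}. \tag{4.9}$$
*The constants depend neither on the sample nor on $z$.*

*Proof.* Write $v_j=(u,p)^T$ and $Y_jY_N^{-1}(-z,1)^T=(u',p')^T$. Set $\xi=-p/u$ and $\xi'=p'/u'$.

For $\operatorname{Im}\omega\geq0$, the quantity $\operatorname{Im}(\bar up)$ decreases by $m|u|^2\operatorname{Im}\omega$ across a mass and by $|p|^2\operatorname{Im}\omega$ across a spring. It starts at $-\operatorname{Im}z$ for the first solution and ends at $\operatorname{Im}z$ for the second. Hence $\xi$ and $\xi'$ map the upper half-plane into itself, and so does
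$$F_j=-\frac1{\xi+\xi'}+\frac1{1/\xi+1/\xi'} .$$

The denominator in Eq. (4.2) is the squared modulus of the Wronskian of the two solutions. For real $\omega$ we thus have
$$T=\frac{4\operatorname{Im}\xi\operatorname{Im}\xi'}{|\xi+\xi'|^2}\le1,\qquad\operatorname{Im}\xi=\frac{(1+|\xi|^2)\operatorname{Im}z}{|u|^2+|p|^2},\qquad\operatorname{Im}F_j\ge\frac{(1+|\xi|^2)\operatorname{Im}\xi'}{|\xi+\xi'|^2}.$$
This proves the first inequality in Eq. (4.8).

In the upper half-plane, $\operatorname{Im}F_j\le(1+|\xi|^2)/\operatorname{Im}\xi$, and likewise with $\xi'$. Suppose that the transfer matrices from $j$ over up to $L$ sites on one side have norm at most $\Lambda$. Summing the decrements of $\operatorname{Im}(\bar up)$ over these sites gives
$$\operatorname{Im}F_j(\omega)\le C\Lambda^2/(L\operatorname{Im}\omega). \tag{4.10}$$
The Poisson representation of positive harmonic functions gives
$$\int_{|\omega-\omega_*|\le\delta}\operatorname{Im}F_j\,d\omega\le2\pi\delta\operatorname{Im}F_j(\omega_*+i\delta),$$
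and shows that $\operatorname{Im}F_j(\omega_*+i\delta)/\delta$ is nonincreasing in $\delta$.

For the second inequality in Eq. (4.8), take $\omega_*=0$, $\delta=\Omega$, and $L$ of order $1/\Omega$ on the longer side of $j$. Then $\Lambda\le C$.

For Eq. (4.9), put $\Lambda=\Lambda(\omega_*,L)$. Variation of constants gives, for bounded complex $\omega$,
$$\Lambda(\omega,L)\le C\Lambda\exp(C\Lambda^2L|\omega-\omega_*|). \tag{4.11}$$
Equation (4.10) therefore bounds $\operatorname{Im}F_0$ by $C\Lambda^4$ at height $1/(L\Lambda^2)$. By monotonicity it is at most $C\Lambda^6$ at height $1/L$, which proves Eq. (4.9). ∎

In particular, for the physical values of $z$, Eq. (4.8) with $j=0$ gives
$$\int_0^\Omega T\,d\omega\le C\Omega^q,\qquad1/N\le\Omega\le2\omega_1. \tag{4.12}$$

### C. Frequencies much larger than $k_N$

For large $\omega$, the Neumann series gives $|G_{1N}|\le(C/\omega^2)^N$. We fix $\omega_1$ so that $\int_{\omega_1}^\infty T\,d\omega\le C2^{-N}$.

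Let $1/N\le\Omega\le\omega_1$ and $\tau=Ce^{cng(\Omega)}$, with $C$ large and $c$ small. Consider the set
$$B=\{\omega\in[\Omega,2\Omega]:|v_{t_n}|\le\tau\}.$$
Lemma 2(a), applied to the real and imaginary parts of $(z,1)^T$, gives $\Pr(\omega\in B)\le C/\tau$. Using $T\le1$ on $B$ and Eq. (4.8) outside it, we get
$$\Big\langle\int_\Omega^{2\Omega}T\,d\omega;\ n_N\ge n\Big\rangle\le C\Omega e^{-cng(\Omega)}. \tag{4.13}$$
This also holds when one gap is prescribed.

For fixed BC we must gain a factor $\Omega^2$. Take $n=\lfloor\delta_1\bar n\rfloor$ and
$$\mathcal G=\{n_N\ge3n,\ t_{2n}-t_n\ge\delta_2N\}.$$
By Sec. II, $\liminf\Pr(\mathcal G)$ is arbitrarily close to one if first $\delta_1$ and then $\delta_2$ are chosen small.

Prescribe the first $n$ gaps, the last $n$ complete gaps, and the remainder $i=N-t_{n_N}$. The probability of these data is $d_j\Pr(s>i)\prod P(s)$, where $j$ is the length left in the middle. On $\mathcal G$ we have $j\ge\delta_2N$. By Eq. (2.5), the joint law of the two end segments on $\mathcal G$ is therefore at most $C$ times a probability law under which they are independent. Under this law all $2n$ gaps are independent with distribution (2.1).

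Let $k_N\le\Omega\le\omega_0/2$. Define $B'$ like $B$, using the right segment read backwards. If a segment is longer than $N$, take its set to be empty. Under the product law, Lemma 2(a) with a prescribed first gap gives $\Pr(\omega\in B')\le C/\tau$. By Eq. (4.8) and its mirror image, the frequencies outside $B\cap B'$ contribute at most $C\Omega^3/\tau^2$.

Each of $B,B'$ has at most $CN\Omega$ boundary points. Indeed, $|v_{t_n}|^2-\tau^2$ extends analytically to $|\omega|\le4\Omega$, where it is bounded by $Ce^{CN\Omega}+\tau^2$. At $\omega=0$ its modulus is at least $\tau^2/2$, so Jensen's formula bounds the number of zeros.

Let $L\le N$ be the largest integer with $k_L\ge\Omega$. Divide $[\Omega,2\Omega]$ into $O(L\Omega)$ cells of length at most $1/L$. If a cell meets $B\cap B'$, the leftmost point of the intersection is an endpoint of the cell, or a boundary point of one set lying in the other. By independence, the mean number of such cells is at most $CN\Omega/\tau$.

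Equation (4.9), Lemma 2(b) and the Cauchy–Schwarz inequality bound the mean contribution of these cells by $C(\Omega^2/L)(N\Omega/\tau)^{1/2}(L\Omega)^{1/2}$. Hence, for fixed BC,
$$\Big\langle\int_\Omega^{2\Omega}T\,d\omega;\ \mathcal G\Big\rangle\le C\Omega^3(N/L)^{1/2}e^{-cng(\Omega)}. \tag{4.14}$$

Regular variation gives $N/L\le C(\Omega/k_N)^C$ and $ng(\Omega)\ge c(\Omega/k_N)^{\beta/2}$. We sum over dyadic intervals, using Eq. (4.14) for fixed BC below $\omega_0/2$ and Eq. (4.13) in the other cases. For both BC the result is
$$\lim_{x_+\to\infty}\limsup_{N\to\infty}\;k_N^{-q}\Big\langle\int_{x_+k_N}^\infty T\,d\omega;\ \mathcal G\Big\rangle=0. \tag{4.15}$$

### D. Frequencies of order $k_N$

Put $\omega=2\sin(xk_N/2)$, and let $h$ be a real continuous function with compact support in $(0,\infty)$. We use Mehler's formula [18],
$$\int_0^\infty w(\nu)\mathcal P_\nu(y)\mathcal P_\nu(y')\,d\nu=\frac2{y+y'},\qquad w(\nu)=\frac{2\pi\nu\tanh\pi\nu}{\cosh\pi\nu},\quad y,y'\geq1. \tag{4.16}$$

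**Free ends.** Let $z=i\eta$ and $y_\eta=\frac12[\eta\sqrt\rho+1/(\eta\sqrt\rho)]$. We claim that
$$\int hT_{i\eta}\,dx\Rightarrow\int dx\,h(x)\int_0^\infty d\nu\,w(\nu)\mathcal P_\nu(y_\eta)^2\Phi_\nu(x). \tag{4.17}$$

Equation (4.2) can be written as $T_{i\eta}=4/(2+\|M_\eta^{-1}YM_\eta\|^2)$, where $M_\eta$ is diagonal and unimodular with $\|M_\eta\|^2/2=y_\eta$. By Eqs. (3.1) and (4.16),
$$T_{i\eta}=\int_0^\infty w(\nu)\,(f_\nu|U(Y)f_\nu)\,d\nu,\qquad f_\nu=U(M_\eta^{-1})e_0 .$$
The vector $f_\nu$ has norm one and $(e_0|f_\nu)=\mathcal P_\nu(y_\eta)$. By unitarity, it may be approximated by finite Fourier sums with an error uniform in $Y$. It therefore suffices to study the integrals
$$I_{\ell'\ell}=\int h(x)\,(e_{\ell'}|U(Y)e_\ell)\,dx.$$

We first remove the randomness of the number of factors. Let $n=n_N+1$, which is a stopping time. For $\alpha>1$ the overshoot $t_n-N$ is tight by the renewal theorem. For $\alpha\le1$ a stretch without defects is a rotation up to $O(k_N)$. In both cases, in probability,
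$$(e_{\ell'}|U(Y)e_\ell)=e^{2i\ell xk_N(\sqrt\rho N+n\chi)}(e_{\ell'}|U(W_n)e_\ell)+o(1). \tag{4.18}$$
Let $n'$ be a function of $n$ with $0\le n'-n\le\delta\bar n$. Independence after the stopping time, unitarity and Eq. (3.5) give
$$\big\langle\|U(W_{n'})e_\ell-U(W_n)e_\ell\|_2^2\big\rangle=2-2\operatorname{Re}\big\langle(e_\ell|Q^{n'-n}e_\ell)\big\rangle\le C\delta+o(1). \tag{4.19}$$

Suppose that $\alpha>1$. By Eqs. (2.3) and (4.19), we may replace $n$ by a deterministic $n'\sim\bar n$. Equation (3.5) applies at almost every $(x_1,\dots,x_r)$. By dominated convergence, the average of a product of $r$ integrals $I_{\ell'_j\ell_j}$ equals
$$\delta_{\ell'\ell}\int\prod_jh(x_j)\,e^{2i\sqrt\rho Nk_N\,\ell\cdot x}\,e^{-\Psi}\,d^rx+o(1).$$
Since $Nk_N\to\infty$, the Riemann–Lebesgue lemma leaves only $\ell=\ell'=0$. In that case Eq. (3.3) and the Poisson exponential formula give $e^{-\Psi}=\langle\prod_j\Phi_{\nu_j}(x_j)\rangle$. Thus all moments in Eq. (4.17) converge. The variables are bounded, so they converge in law.

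Suppose next that $\alpha\le1$. The phase in Eq. (4.18) is now random, and we need an estimate uniform in that phase. For deterministic $n'$ with $n'/\bar n\to t$, set
$$\Xi(x)=h(x)\big[(e_{\ell'}|U(W_{n'})e_\ell)-\delta_{\ell'\ell}\,e^{-t\Psi(x)}\big].$$
The Cauchy–Schwarz inequality, applied to the autocorrelation of $\Xi$, gives the familiar bound
$$\sup_{\theta\in\mathbb R}\Big|\int\Xi e^{i\theta x}dx\Big|^4\le C\int\Xi(x_1)\Xi(x_2)\overline{\Xi(x_3)\Xi(x_1+x_2-x_3)}\,d^3x .$$
At almost every point, these four frequencies obey no integer relation of length at most three. The additivity in Lemma 1, together with Eq. (3.5), shows that averages of products factorize in the limit. The mean of the right side therefore tends to zero.

Now let $n'$ be the first multiple of $\lfloor\delta\bar n\rfloor$ that is at least $n$. With probability arbitrarily close to one, only finitely many multiples occur. Moreover, $k_N(N+n\chi)\to\infty$ in probability. Using the Riemann–Lebesgue lemma and then letting $\delta\to0$, we find
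$$I_{\ell'\ell}-\delta_{\ell'0}\delta_{\ell0}\int h(x)\,e^{-(\nu^2+1/4)x^\beta n_N/\bar n}\,dx\to0$$
in probability. Equation (2.3) completes the proof of Eq. (4.17).

**Fixed ends.** We compare the fixed-BC value of $z$ with a small constant $i\eta$. For $\omega_*\in N^{-1}\mathbb Z$ of order $k_N$, put
$$\mathcal I_z(\omega_*)=\int_{-1}^1(1-|t|)\,\frac{T_z}{\operatorname{Im}z}\Big(\omega_*+\frac tN\Big)\,dt .$$
Take any sequence of samples and frequencies with $N\to\infty$, $\eta\to0$ and $\Lambda(\omega_*,N)$ bounded. By Eq. (4.11) and Montel's theorem, a subsequence of $Y(\omega_*+t/N)$ converges locally uniformly to an entire matrix function $\mathcal Y(t)$.

For the real solution starting from $(0,1)^T$, differentiation of the recursion gives
$$Y_{22}\partial_\omega Y_{12}-Y_{12}\partial_\omega Y_{22}=\sum_{j\le N}m_ju_j^2+\sum_{1\le j<N}p_j^2\ge cN .$$
Hence the real zeros $t_*$ of $\mathcal Y_{12}$ are simple. At these zeros $|\operatorname{tr}\mathcal Y|\ge2$, because $\det\mathcal Y=1$.

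Consider $Y_{12}+z\operatorname{tr}Y+z^2Y_{21}$ for either choice of $z$. Its real part tends to $\mathcal Y_{12}$ together with the first derivative in $t$. Its imaginary part divided by $\operatorname{Im}z$ tends to $\operatorname{tr}\mathcal Y$. Also, $\operatorname{Im}z$ tends to zero and varies by a factor $1+o(1)$ on $|t|\le1$. Integrating the Lorentzian peaks in Eq. (4.2), we see that $\mathcal I_z$ and $\mathcal I_{i\eta}$ have the same limit,
$$\sum_{|t_*|<1}\frac{4\pi(1-|t_*|)}{|\mathcal Y'_{12}(t_*)\operatorname{tr}\mathcal Y(t_*)|}.$$

Their difference thus tends to zero uniformly on samples with bounded $\Lambda$. By Eq. (4.9) and Lemma 2(b), it has a bounded second moment, so it tends to zero in mean, uniformly in $\omega_*$. The tent functions form a partition of unity, and $h$ varies by $o(1)$ over each of them. Summing over $\omega_*$ gives
$$\lim_{\eta\to0}\limsup_{N\to\infty}\Big\langle\Big|\int h\Big(\frac{T_z}{\operatorname{Im}z}-\frac{T_{i\eta}}\eta\Big)dx\Big|\Big\rangle=0. \tag{4.20}$$

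It remains to let $\eta\to0$ in Eq. (4.17). By Eq. (4.16), $y\,w(\nu)\mathcal P_\nu(y)^2d\nu$ is a probability measure. As $y\to\infty$, locally uniformly in $\nu>0$ [18],
$$\mathcal P_\nu(y)=\Big(\frac{2\coth\pi\nu}{\pi\nu y}\Big)^{1/2}\big[\cos(\nu\ln2y+\theta_\nu)+o(1)\big],$$
with a phase $\theta_\nu$ independent of $y$. By the Riemann–Lebesgue lemma these measures converge vaguely to $2\,d\nu/\cosh\pi\nu$. This limit has mass one, so the convergence is weak.

Since $1/\eta\sim2\sqrt\rho\,y_\eta$ and $\operatorname{Im}z\sim\gamma x^2k_N^2$, Eqs. (4.17) and (4.20) give, for both BC,
$$\frac{k_N^{1-q}}{2\pi}\int hT\,dx\Rightarrow\int dx\,h(x)\,x^{q-1}\int_0^\infty d\nu\,w_q(\nu)\Phi_\nu(x). \tag{4.21}$$

**Proof of Theorem 1.** The integral (4.4) converges absolutely. For $1<\alpha<2$ this follows from $|\Phi_\nu|\le\Phi_0$ and $\langle\Phi_0(x)\rangle=e^{-x^\alpha\psi(0)}$, and otherwise it is immediate. Equations (4.12) and (4.15) allow $h$ to increase to $1$ in Eq. (4.21). This proves Eq. (4.4).

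By Eq. (4.21), the inner integral in Eq. (4.4) is nonnegative for almost every $x$. As $x\to0$ it tends to $\int w_q>0$, since $\sum a_i^2<\infty$ almost surely in the Poisson case. Hence $\mathcal K>0$.

Outside $1<\alpha<2$, the last assertion follows from Eq. (4.5). Inside this range, condition on there being $j$ Poisson points in $[1,2]$. The conditional mean of $\mathcal K$ is at most
$$C\int_0^\infty x^{q-1}e^{-x^\alpha\psi(0)}\varphi(x)^j\,dx,$$
where $\varphi(x)<1$ is the mean of $\mathcal P_0(y(xa))$ over one such point. This bound tends to zero as $j\to\infty$, so $\mathcal K$ is not constant. ∎

### E. Disorder average

**Proof of Theorem 2.** Write $\mathcal J=\kappa/N$, which is bounded. We divide the samples according to $n_N$.

*A bounded number of defects.* Fix $n$ defects and let $N\to\infty$. For $0<\omega<2$, $T$ is a continuous function of $\omega$ and of the phase $Nk$ modulo $2\pi$. For $\omega>2$ it tends to zero. Phase averaging and dominated convergence show that $\mathcal J_n$ exists and is positive.

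For fixed $n$ one has $\Pr(t_n>N)\sim n\Pr(s>N)$ [16]. Hence $\Pr(n_N=n)\sim(b/\alpha)N^{-\alpha}$. By Scheffé's lemma, the conditional law of $s_1,\dots,s_n$ tends in total variation to the unconditioned law. For fixed BC this gives
$$\langle\mathcal J;\,n_N=n\rangle\sim(b/\alpha)\langle\mathcal J_n\rangle N^{-\alpha}. \tag{4.22}$$

*Intermediate numbers.* Let $1\le n\le c_1\bar n$, and cut the frequency integral at $\Omega=n^{\delta/q-1/\beta}$, with $\delta$ small. The lower part is bounded by Eqs. (4.12) and (2.4).

For the upper part, $n_N<2n$ requires one of the first $2n$ gaps to exceed $N/2n$. The probabilities of these events sum to at most $Cn^{1+\alpha}N^{-\alpha}$. Given that gap, Eq. (4.13) makes the upper part smaller than any power of $1/n$. Therefore
$$\langle\mathcal J;\,n\le n_N<2n\rangle\le Cn^{1+\delta-q/\beta}N^{-\alpha'}. \tag{4.23}$$

For $q=3$ we have $q/\beta\ge3/2$, so this bound is summable over dyadic $n$. The same cut, applied to the chain that retains only $n$ defects, gives $\langle\mathcal J_n\rangle\le Cn^{\delta-3/\beta}$. Thus $A<\infty$. For fixed BC, the samples with $n_N<c_1\bar n$ consequently contribute $[A+o(1)]N^{-\alpha}$ if $\alpha<2$, and $O(N^{-7/4})=o(k_N^3)$ if $\alpha\ge2$.

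For $q=1$ and $\alpha>1$, the same samples contribute $O(N^{1+\delta-1/\beta-\alpha'})=o(k_N)$.

*Typical numbers.* For $\alpha>1$, the event $n_N\ge c_1\bar n$ implies $\mathcal G$ for suitable fixed $\delta_1,\delta_2$, because every gap is at least one. On this event $\mathcal J/k_N^q$ is uniformly integrable, by Eqs. (4.12) and (4.15). Its contribution is therefore $[\langle\mathcal K\rangle+o(1)]k_N^q$.

For $\alpha\le1$ and fixed BC, the cut used above, with $n=\lfloor c_1\bar n\rfloor$, bounds this contribution by $C\bar n^{\delta-3/\beta}=o(N^{-\alpha})$.

For $1<\alpha<2$ and fixed BC, the competing orders are $N^{-\alpha}$ and $k_N^3=(\mu/N)^{3/\alpha}$. They cross at $\alpha=\sqrt3$. This proves Eq. (4.7), and the statement for free BC when $\alpha>1$.

*Free BC with $\alpha<1$.* Cut instead at $\Omega=(\bar n/n)^\delta n^{-1/\beta}$. The bound $T\le1$ and Eqs. (2.4) and (4.13) give
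$$\langle\mathcal J;\,n\le n_N<2n\rangle\le Ck_N(n/\bar n)^{1-\delta-1/\beta}.$$
The exponent is positive for small $\delta$, since $\beta>1$. Samples without defects contribute $O(N^{-\alpha})=o(k_N)$. The contribution of $n_N<\delta_1\bar n$ to $\langle\mathcal J\rangle/k_N$ thus vanishes as $N\to\infty$ and then $\delta_1\to0$. On the complement, Eq. (4.13) gives uniform integrability, and Theorem 1 applies. ∎

## V. Conclusions

We have obtained the limit law of the thermal conductivity for every tail exponent, with no assumption of weak disorder or weak coupling. For $1<\alpha<2$, the exponents of Ref. [7] describe typical samples, but the relative fluctuations survive as $N\to\infty$. The conducting wavelengths are comparable to the longest gaps, and each such gap reflects a finite fraction of the wave.

For $\alpha<1$, the cutoff frequency is set by the number of defects, which is of order $N^\alpha$. This changes both exponents proposed in Ref. [7]. At $\alpha=1/2$ with fixed ends, $\kappa$ converges in law without rescaling, to a multiple of the Lévy-distributed variable $\mathcal S$.

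With fixed ends, the mean and typical exponents differ exactly when $\alpha<\sqrt3$. At $\alpha=3/2$, for example, the typical conductivity is of order $N^{-1}$ and the mean is of order $N^{-1/2}$. The mean comes from samples of probability $O(N^{-3/2})$, which a small numerical ensemble would miss. At $\alpha=1$ the mean conductivity tends to a positive constant, although the typical one tends to zero.

Theorem 2 concerns sequences of gaps that start at the left end of the chain, and another convention can change the weight of the rare samples. We have not determined the mean for free ends at $\alpha=1$, or the rates of convergence.
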